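\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbf E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Mabuchi metrics and compactifications of large groups]{Mabuchi metrics, K\"ahler-Ricci solitons and compactifications of large groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we compare the canonical metrics that replace K\"ahler-Einstein metrics on Fano manifolds. We prove that a Fano manifold can admit a Mabuchi metric and an extremal metric but no K\"ahler-Ricci soliton. More generally, along the natural one-parameter family of equations joining Mabuchi metrics to K\"ahler-Ricci solitons, existence and non-existence can be prescribed on any two disjoint compact sets of parameters. We also prove that wonderful compactifications of simple groups of large rank are K-unstable, so that they carry none of these metrics. As an application, only finitely many toroidal Fano compactifications of simple groups, in all dimensions together, are K\"ahler-Einstein.
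\end{abstract}

\maketitle

\section{Introduction}

A Fano manifold with non-zero Futaki invariant has no K\"ahler-Einstein metric. Three substitutes have been studied at length: extremal metrics, K\"ahler-Ricci solitons and Mabuchi metrics. For the last two, existence is now known to be equivalent to the properness of a modified Ding functional and to a weighted version of K-stability \cite{LZ, HL, Li}. These parallel theories leave two basic questions unanswered. Does the existence of one of the three metrics force the existence of another? And do the classical Fano manifolds of representation theory satisfy the stability conditions? We settle the first question, and we answer the second for the wonderful compactifications of all but finitely many simple groups.

Let $M$ be a Fano manifold of dimension $n$. For a K\"ahler metric $\omega\in2\pi c_1(M)$, write $Ric(\omega)-\omega=\sqrt{-1}\partial\bar\partial h_\omega$. Given $\tau\in\mathbb R$, we call $\omega$ a \emph{$\tau$-soliton} if the gradient of
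\begin{equation}\label{tau-def}
\frac{e^{\tau h_\omega}-1}{\tau}
\end{equation}
is holomorphic. For $\tau=0$ the function \eqref{tau-def} is understood to be $h_\omega$. Thus $0$-solitons are K\"ahler-Ricci solitons and $1$-solitons are Mabuchi metrics \cite{Mab1}. The value $\tau=-1/(n+2)$ corresponds to Ricci-flat cone metrics on the canonical cone of $M$ \cite{AJL, Li}. A K\"ahler-Einstein metric is a $\tau$-soliton for every $\tau$. Extremal metrics will always be taken in $2\pi c_1(M)$.

Let us recall what is known about the relations between these metrics. Let $\theta_X$ be the potential of the extremal vector field, normalized to have mean zero. A Mabuchi metric can exist only if $\max_M\theta_X<1$ \cite{Mab1}. If a Mabuchi metric exists then so does an extremal metric, and the converse holds when $\max_M\theta_X<1$ \cite{Mab2, ALN} (see also \cite{Nak}). Every toric Fano manifold has a K\"ahler-Ricci soliton \cite{WZ}, while many have no Mabuchi metric \cite{Yao, NSY} and some have no extremal metric \cite{HSY}. Further manifolds without Mabuchi metrics appear in \cite{DH, MN}. In all these examples the K\"ahler-Ricci soliton is the easiest metric to obtain. To our knowledge, no Fano manifold was known to have a Mabuchi metric, or an extremal metric, without having a K\"ahler-Ricci soliton. The closest result is due to Delcroix \cite{Del4}. He showed that on certain K\"ahler-Einstein manifolds a weighted soliton equation can be unsolvable although its Futaki invariant vanishes.

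Our first theorem shows that the equations in the family \eqref{tau-def} are independent of one another.

\begin{thm}\label{indep}
Let $I_+$ and $I_-$ be disjoint compact subsets of $\mathbb R$. Then there is a Fano manifold $M$ which admits a $\tau$-soliton for every $\tau\in I_+$ and for no $\tau\in I_-$. One can take $M$ to be a compactification of $GL_2\times GL_2\times(\mathbb C^*)^N$ for some $N$.
\end{thm}

This determines all the implications between the three classical metrics.

\begin{cor}\label{six}
There is a Fano manifold which admits a Mabuchi metric and an extremal metric, but no K\"ahler-Ricci soliton. Moreover, for these three metrics, each of the six patterns of existence and non-existence that is compatible with the implication ``Mabuchi $\Rightarrow$ extremal'' occurs on some Fano manifold.
\end{cor}

\begin{rem}
The manifolds that we construct have very large dimension, and we have no useful bound for it. In particular, Theorem \ref{indep} does not compare $\tau=0$ with the dimension-dependent value $\tau=-1/(n+2)$. On the other hand, the choice $I_+=\{1\}$, $I_-=[-\frac12,0]$ shows that a Mabuchi metric does not imply a Ricci-flat cone metric either.
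\end{rem}

We turn to the second question. Let $G$ be a connected complex reductive group. By a \emph{compactification} of $G$ we mean a normal projective $G\times G$-variety containing $G$ as an open orbit. On Fano compactifications, the existence of canonical metrics is decided by the position of a barycentre. This was proved by Delcroix \cite{Del1} for K\"ahler-Einstein metrics, in \cite{Del2, LZZ} for K\"ahler-Ricci solitons, and by Li-Zhou \cite{LZ} for Mabuchi metrics.

The basic example is the \emph{wonderful compactification} of a simple adjoint group, constructed by De Concini-Procesi \cite{DP}. It is a Fano manifold, and for $PGL_{r+1}$ it is the variety of complete collineations. A compactification of a simple group $G$ is \emph{toroidal} if it dominates the wonderful compactification of $G/Z(G)$. The barycentre is an integral over a polytope of dimension equal to the rank, and it has been evaluated in small rank \cite{Del1, Del2, Del3, LPY, HHP}. For instance, the wonderful compactifications of groups of rank at most two and the variety of complete conics are K\"ahler-Einstein. We show that the situation in large rank is the opposite. Below, $\delta(M)$ denotes the stability threshold (see Section \ref{cpt}).

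\begin{thm}\label{wonderful}
Let $G$ be a connected group with simple Lie algebra of rank $r\geq10^4$, and let $M$ be a toroidal $\mathbb Q$-Fano compactification of $G$. Then
\begin{equation}\label{delta-bound}
\delta(M)<\frac{100}{\sqrt r}.
\end{equation}
In particular $M$ is K-unstable. If $M$ is smooth, it admits no extremal metric and no $\tau$-soliton for any $\tau$. The bound \eqref{delta-bound} also holds for the variety of complete quadrics in $\mathbb P^r$, $r\geq 10^4$.
\end{thm}

The greatest Ricci lower bound of a Fano manifold equals $\min\{1,\delta\}$ \cite{BBJ}. So it tends to zero along each classical series of wonderful compactifications. Li-Li \cite[Theorem 1.2]{LL} proved that a fixed semisimple group has only finitely many $\mathbb Q$-Fano compactifications with a (singular) K\"ahler-Einstein metric. Such compactifications are K-semistable, and there are finitely many simple groups of each rank. Hence Theorem \ref{wonderful} gives

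\begin{cor}\label{finite}
As $G$ ranges over all simple groups, only finitely many toroidal $\mathbb Q$-Fano compactifications of $G$ admit a K\"ahler-Einstein metric.
\end{cor}

\begin{rem}
The number $10^4$ has not been optimized, and we do not determine the finite list in Corollary \ref{finite}. The toroidal assumption cannot be dropped, since $\mathbb P^{k^2-1}$ compactifies $PGL_k$.
\end{rem}

Both proofs treat the barycentre as an expectation. For Theorem \ref{indep} the centre of the group is large. Bundles over products of projective spaces multiply the measure by a polynomial, as in \cite{KS, HL, AJL}, and we use them to approximate Gaussian weights. We start from an eightfold with a weight on the boundary of stability and couple it weakly to auxiliary variables. Integrating these out gives the obstruction any desired sign as a function of $\tau$. For Theorem \ref{wonderful} the semisimple rank is large. The measure is then a logarithmic gas whose partial sums are bounded on one side, and the instability is a form of the entropic repulsion known for random interfaces \cite{BEF}. We prove it by a one-sided version of the integration by parts behind the loop equations of random matrix theory \cite{Joh}.

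In Section 2 we recall the polytope of a compactification and the barycentre criterion, and we describe the bundle construction. Theorem \ref{indep} and Corollary \ref{six} are proved in Section 3. Theorem \ref{wonderful} is proved in Section 4, which does not depend on Section 3. An elementary estimate for root systems is left to the appendix.

\section{Preliminaries}

This section collects the known results that we use and puts them in a form adapted to $\tau$-solitons.

\subsection{Group compactifications}\label{cpt}

Fix a maximal torus of $G$. Let $\mathfrak a$ be the real span of its cocharacters and $\mathfrak a_t\subset\mathfrak a$ the span of the central ones. Elements of $\mathfrak a$ are regarded as linear functions on $\mathfrak a^*$. The \emph{central component} of $y\in\mathfrak a^*$ is its restriction to $\mathfrak a_t$. Choose positive roots $\Phi_+$ and a Weyl invariant scalar product. Let $\mathfrak a^*_+$ be the closed positive Weyl chamber and $\Xi$ the relative interior of the cone spanned by $\Phi_+$. Put
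$$\rho=\frac12\sum_{\alpha\in\Phi_+}\alpha,\qquad \pi(y)=\prod_{\alpha\in\Phi_+}\la\alpha,y\ra^2.$$

Let $M$ be a $\mathbb Q$-Fano compactification of $G$. We use the following standard facts \cite{AK, Del1, LTZ}. Each prime divisor $D\subset M\setminus G$ corresponds to a primitive dominant cocharacter $u_D$, such that $u_D(t)$ converges to a point of the open orbit of $D$ as $t\to\infty$. The anticanonical polytope is
\begin{equation}\label{polytope}
P_+=\{y\in\mathfrak a^*_+\ |\ \la u_D,y-2\rho\ra\leq1\text{ for all }D\}.
\end{equation}
(In \cite{LZ} the polytope and the point $2\rho$ are both dilated by $2$.) For divisible $p$, the space $H^0(M,-pK_M)$ is the sum of the modules $\mathrm{End}(V_\lambda)$ over the weights $\lambda\in pP_+$. The non-zero sections in $\mathrm{End}(V_\lambda)$ vanish along $D$ to order $p-\la u_D,\lambda-2p\rho\ra$. By the Weyl dimension formula, the expected vanishing order of $-K_M$ along $D$ is therefore
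\begin{equation}\label{S}
S(D)=1-\la u_D,\mathbf b-2\rho\ra,
\end{equation}
where $\mathbf b$ is the barycentre of $P_+$ for the measure $\pi(y)\,dy$.

The stability threshold $\delta(M)$ is the infimum of $A(E)/S(E)$ over all prime divisors $E$ over $M$, where $A$ is the log discrepancy. The variety $M$ is K-semistable if and only if $\delta(M)\geq1$ \cite{FO, BJ}. Since $A(D)=1$, we have $\delta(M)\leq1/S(D)$.

\subsection{The barycentre criterion}

Now let $M$ be smooth. For a metric $\omega\in 2\pi c_1(M)$ invariant under a compact torus, we normalize the moment map $\mu_\omega$ by $\int_M\mu_\omega e^{h_\omega}\omega^n=0$. For the maximal compact torus of $Z(G)$, the image of $\mu_\omega$ is the projection of $P_+$ to $\mathfrak a_t^*$.

\begin{thm}[\cite{HL, LLW}]\label{criterion}
Let $g$ be a smooth positive function on $P_+$ which depends only on the central component. There is a metric $\omega\in2\pi c_1(M)$, invariant under the maximal compact torus of $Z(G)$, with $e^{h_\omega}=const.\cdot g(\mu_\omega)$ if and only if the barycentre of $P_+$ for $g\pi\,dy$ lies in $2\rho+\Xi$.
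\end{thm}

For constant, exponential and affine $g$, these are the results of \cite{Del1, Del2, LZZ, LZ} mentioned above. Define
$$g_\tau(s)=(1+\tau s)^{1/\tau}\quad(1+\tau s>0),\qquad g_0(s)=e^s.$$
We say that $\xi\in\mathfrak a_t$ is \emph{$\tau$-critical} if $1+\tau\la\xi,y\ra>0$ on $P_+$ and the barycentre $\mathbf b_\tau$ of $P_+$ for $g_\tau(\la\xi,y\ra)\pi\,dy$ has zero central component.

\begin{prop}\label{tau-criterion}
There is at most one $\tau$-critical vector. The manifold $M$ admits a $\tau$-soliton if and only if this vector exists and $\mathbf b_\tau\in2\rho+\Xi$.
\end{prop}

\begin{proof}
Consider a positive measure $\nu$ whose support is a polytope with non-empty interior. Since $g_\tau'>0$, the map
\begin{equation}\label{gradient}
\xi\longmapsto\int y\,g_\tau(\la\xi,y\ra)\,d\nu(y)
\end{equation}
is the gradient of a strictly convex function on the convex set where it is defined. So it has at most one zero. This proves the first assertion. The sufficiency in the second assertion is Theorem \ref{criterion}.

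Conversely, let $\omega$ be a $\tau$-soliton. The function \eqref{tau-def} is the Hamiltonian of a Killing field. A normalized Hamiltonian vanishes somewhere, so $e^{h_\omega}=const.\cdot g_\tau(\theta_\xi)$, where $\theta_\xi$ is the normalized Hamiltonian of a Killing field $\xi$. Let $K\subset G$ be a maximal compact subgroup. Choose a maximal compact subgroup $K'\subset Aut_0(M)$ containing the image of $K\times K$, and a maximal torus $T'\subset K'$. After pulling back $\omega$ by an automorphism, $\xi$ lies in the Lie algebra of $T'$.

The weighted Futaki invariant vanishes \cite[Section 1.2]{Li}. This means that $\xi$ is a zero of \eqref{gradient} for the Duistermaat-Heckman measure of $T'$. By uniqueness, $\xi$ is fixed by the Weyl group of $K'$, and hence is central in the Lie algebra of $K'$. Thus $\xi$ commutes with $G\times G$. Its restriction to $G$ is bi-invariant, so it comes from $\mathfrak a_t$. Theorem \ref{criterion} now gives $\mathbf b_\tau\in 2\rho+\Xi$, and in particular $\xi$ is $\tau$-critical.
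\end{proof}

\begin{rem}\label{semisimple}
If $G$ is semisimple, the proof shows that every $\tau$-soliton on $M$ is K\"ahler-Einstein. The same holds for extremal metrics, because the extremal vector field is also central in the Lie algebra of $K'$ \cite{FM}.
\end{rem}

\subsection{Bundles over projective spaces}

We call a central cocharacter $\ell$ of $G$ an \emph{integral central form}. The next lemma is a special case of the bundle constructions in \cite{KS, AJL}.

\begin{lem}\label{bundle}
Let $M$ be a smooth Fano compactification of $G$ and $\ell$ an integral central form. Let $k\geq1$ be an integer with $k+1>|\ell|$ on $P_+$. Then there is a smooth Fano compactification $M'$ of $G\times(\mathbb C^*)^k$ with polytope
$$P'_+=\Big\{(y,v)\in P_+\times\mathbb R^k\ \Big|\ v_i\geq-1,\ \sum_iv_i\leq1+\ell(y)\Big\}.$$
\end{lem}

\begin{proof}
Let $M'$ be the quotient of $M\times(\mathbb C^{k+1}\setminus0)$ by the action $\lambda\cdot(m,Z)=(\ell(\lambda)^{-1}m,\lambda Z)$ of $\mathbb C^*$. It is a bundle over $\mathbb P^k$ with fibre $M$, and a compactification of $G\times(\mathbb C^*)^k$. An invariant metric $\omega\in2\pi c_1(M)$ and the Hopf connection give a form in $2\pi c_1(M')$. This form equals $\omega$ on the fibres and $(k+1+\ell(\mu_\omega))\omega_{FS}$ on their orthogonal complements, the horizontal spaces. So $M'$ is Fano. The boundary divisors of $M'$ have cocharacters $(u_D,0)$, $(0,-e_i)$ and $(-\ell,e_1+\dots+e_k)$, and \eqref{polytope} gives the polytope.
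\end{proof}

The fibre of $P'_+$ over $y$ is a simplex. Its volume is $(k+1+\ell(y))^k/k!$, and each coordinate of its barycentre equals $\ell(y)/(k+1)$. We therefore call a function on $P_+$ \emph{admissible} if it is a finite product
$$W=\prod_j\Big(1+\frac{\ell_j}{k_j+1}\Big)^{k_j},$$
with each pair $(\ell_j,k_j)$ as in Lemma \ref{bundle}. Applying the lemma once for each factor, we obtain a Fano manifold $M_W$.

\begin{prop}\label{weighted}
Let $W$ be admissible, and let $\xi\in\mathfrak a_t$ satisfy $1+\tau\la\xi,y\ra>0$ on $P_+$. Suppose that the barycentre of $P_+$ for $g_\tau(\la\xi,y\ra)W\pi\,dy$ has zero central component. Then $M_W$ admits a $\tau$-soliton if and only if this barycentre lies in $2\rho+\Xi$.
\end{prop}

\begin{proof}
Consider the measure with density $g_\tau(\la\xi,y\ra)\pi(y)$ on the polytope of $M_W$. Its push-forward to $P_+$ is a constant multiple of the measure in the statement. The mean of each new coordinate is the mean of some $\ell_j/(k_j+1)$, which is zero. Hence $(\xi,0)$ is the $\tau$-critical vector of $M_W$, and Proposition \ref{tau-criterion} applies.
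\end{proof}

\begin{lem}\label{gauss}
Let $\ell$ be an integral central form and let $b,B$ be real numbers with $|b|<B$. Then $\exp(b\ell-B\ell^2/2)$ is a uniform limit on $P_+$ of admissible functions which are polynomials in $\ell$. If $b=0$, these polynomials can be taken even.
\end{lem}

\begin{proof}
Uniformly for bounded $s$, we have
$$k\log\Big(1+\frac s{k+1}\Big)=s-\frac1k\Big(s+\frac{s^2}2\Big)+O(k^{-2}).$$
For a large integer $m$, put $k_\pm=\lfloor2m/(B\mp b)\rfloor$. The function
$$\Big[\Big(1+\frac{\ell}{k_++1}\Big)^{k_+}\Big(1-\frac{\ell}{k_-+1}\Big)^{k_-}\Big]^m$$
is admissible. As $m\to\infty$, its logarithm converges uniformly to
$$-\frac{B-b}2\Big(\ell+\frac{\ell^2}2\Big)-\frac{B+b}2\Big(-\ell+\frac{\ell^2}2\Big)=b\ell-\frac{B\ell^2}2.$$
If $b=0$, then $k_+=k_-$.
\end{proof}

\section{Proof of the independence theorem}

The manifold in Theorem \ref{indep} will be $(F\times Y)_W$. Here $F$ is a fixed eightfold, $Y$ is toric, and $W$ is close to a Gaussian weight.

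\subsection{An eightfold on the boundary of stability}

The map $A\mapsto[1:A:\det A]$ embeds $GL_2$ in the quadric $Q^4=\{x_0x_5=\det A\}\subset\mathbb P^5$. The boundary divisors $\{x_0=0\}$ and $\{x_5=0\}$ have cocharacters $(1,0)$ and $(0,-1)$. They meet transversally along a smooth quadric surface $Q^2$.

Let $F$ be the blow-up of $Q^4\times Q^4$ along $Q^2\times Q^2$. It is a smooth compactification of $GL_2\times GL_2$, and the exceptional divisor $E$ has cocharacter $(1,-1;1,-1)$. If $H,H'$ are the two hyperplane classes, then
$$-K_F=4H+4H'-3E=3(H+H'-E)+(H+H').$$
The class $H+H'-E$ is base point free and ample over $Q^4\times Q^4$. Hence $F$ is Fano.

Write the points of $\mathfrak a^*$ as $(y_1,y_2;y_1',y_2')$ and put
$$w=y_1-y_2,\quad z=y_1+y_2,\quad w'=y'_1-y'_2,\quad z'=y'_1+y'_2.$$
Then $z$ and $z'$ are integral central forms, $\pi=w^2w'^2$, and by \eqref{polytope}
$$P_+(F)=\{w,w'\geq0,\quad|z|\leq4-w,\quad|z'|\leq4-w',\quad w+w'\leq5\}.$$
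A point with zero central component lies in $2\rho+\Xi$ if and only if
\begin{equation}\label{two}
w>2\quad\text{and}\quad w'>2.
\end{equation}
For $a,a'\geq0$, let $\E_{a,a'}$ be the expectation for the probability measure on $P_+(F)$ with density proportional to $e^{-az^2-a'z'^2}\pi$.

\begin{lem}\label{critical}
There are $a,a'>0$ such that
$$\E_{a,a'}[w]=2,\qquad\E_{a,a'}[w']>2,\qquad\E_{a,a'}[(w-2)z^2]<0<\E_{a,a'}[(w-2)z'^2].$$
\end{lem}

\begin{proof}
Put $m(a,a')=\E_{a,a'}[w]$. By symmetry, $\E_{a,a'}[w']=m(a',a)$.

Given $(w,w')$, the variable $z$ has density proportional to $e^{-az^2}$ on $|z|\leq4-w$. So the conditional mean of $z^2$ is a strictly decreasing function of $w$ alone. Likewise, the conditional mean of $z'^2$ is a strictly decreasing function of $w'$ alone. Given $w'$, the law of $w$ is a fixed measure restricted to $w\leq\min\{4,5-w'\}$. So the conditional mean of $w$ is a non-increasing, non-constant function of $w'$. It follows that for all $a,a'$,
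\begin{equation}\label{cov}
\Cov(w,z^2)<0<\Cov(w,z'^2).
\end{equation}
In particular $\partial m/\partial a'=-\Cov(w,z'^2)<0$.

Let $\chi(w)=\min\{4,5-w\}^3$, so that $27\leq\chi\leq64$ on $[0,2]$. If $a=0$ and $a'\to\infty$, the law of $w$ converges to a multiple of $w^2(4-w)\chi(w)\,dw$ on $[0,4]$. We compute
$$\int_2^4(w-2)w^2(4-w)(5-w)^3dw=\frac{280}3<\frac{504}5=27\int_0^2(2-w)w^2(4-w)\,dw.$$
So the limit law has mean less than $2$. If $a=a'\to\infty$, the limit law is a multiple of $w^2\chi(w)\,dw$ on $[0,4]$. Now
$$\int_2^4(w-2)w^2(5-w)^3dw=\frac{2164}{21}>\frac{256}3=64\int_0^2(2-w)w^2\,dw,$$
so this limit law has mean greater than $2$.

Fix $a'$ so large that $m(0,a')<2<m(a',a')$. Choose $a\in(0,a')$ with $m(a,a')=2$. Then $m(a',a)>m(a',a')>2$, and the remaining inequalities are \eqref{cov}.
\end{proof}

We fix these values of $a$ and $a'$. The two opposite signs in Lemma \ref{critical} will let us move the barycentre to either side of the wall $w=2$.

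\subsection{Auxiliary variables}

Let $d\geq1$. Start from $\mathbb P^1$, with polytope $\{|x|\leq1\}$, and apply Lemma \ref{bundle} $d+1$ times with $k=1$ and $\ell=x$. This gives a toric Fano manifold $Y$. In terms of the integral forms $x$ and $\eta_j=2v_j-x$, its polytope is
$$P(Y)=\{|x|\leq1,\quad|\eta_j|\leq L\ \ (0\leq j\leq d)\},\qquad L=2+x.$$
Put $B=d+2$. For $|b|\leq B$ and $\kappa_0,\dots,\kappa_d>0$, consider the probability measure on $P(Y)$ with density proportional to
$$\exp\Big(bx-\frac B2x^2-\sum_j\kappa_j\eta_j^2\Big).$$
The law $\nu_b$ of $x$ is a multiple of $e^{bx-Bx^2/2}\prod_jZ_j(x)\,dx$, where $Z_j(x)=\int_0^Le^{-\kappa_j\eta^2}d\eta$. Given $x$, the variables $\eta_j$ are independent and symmetric, with variances
$$\sigma_j(x)=L^2\,V(\kappa_jL^2),\qquad V(s)=\frac{\int_0^1u^2e^{-su^2}du}{\int_0^1e^{-su^2}du}.$$

\begin{lem}\label{moments}
The numbers $\kappa_j>0$ can be chosen so that the matrix $\big(\int x^i\sigma_j\,d\nu_b\big)_{0\leq i,j\leq d}$ is invertible for every $|b|\leq B$.
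\end{lem}

\begin{proof}
The function $V$ is real analytic. It is bounded and non-constant, so it is not a polynomial. Let $n_0<\dots<n_d$ be the first $d+1$ indices $n$ for which its Taylor coefficient $V_n$ at $0$ is non-zero. Take $\kappa_j=(j+1)\kappa$. As $\kappa\to0$,
$$\sigma_j=\sum_{i=0}^d(j+1)^{n_i}\,V_{n_i}\kappa^{n_i}L^{2n_i+2}+O(\kappa^{n_d+1}).$$
By Descartes' rule of signs, a non-zero linear combination of $d+1$ distinct powers has at most $d$ positive zeros. Hence the matrix $((j+1)^{n_i})$ is invertible. So there are linear combinations of the $\sigma_j$ of the form $L^{2n_i+2}+O(\kappa)$, for $0\leq i\leq d$.

As $\kappa\to0$, the density of $\nu_b$ converges to that of a measure $\nu_b^0$ with positive density on $[-1,1]$, uniformly in $x$ and $b$. It therefore suffices to show that $(\int x^iL^{2n_j+2}d\nu_b^0)$ is invertible. A non-zero combination $f$ of the $L^{2n_j+2}$ changes sign at most $d$ times on $[-1,1]$. So there is a polynomial $p$ of degree at most $d$ with the same sign changes, and then $\int pf\,d\nu_b^0\neq0$.
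\end{proof}

Fix such $\kappa_j$. Since $0\leq(\log Z_j)'\leq1/L\leq1$, the mean of $\nu_b$ is non-negative for $b=0$ and non-positive for $b=-(d+1)$. We fix $b_0\in[-(d+1),0]$ such that $\nu_{b_0}$ has mean zero.

\subsection{Prescribing the signs}

\begin{proof}[Proof of Theorem \ref{indep}]
Put $I=I_+\cup I_-$. All estimates below are uniform in $\tau\in I$. By the Weierstrass theorem, there is a non-zero polynomial $q$ which is positive on $I_+$ and negative on $I_-$. We use the preceding subsection with $d=1+\deg q$. The Taylor expansion of $g_\tau$ is
$$g_\tau(s)=1+\sum_{k=1}^dc_k(\tau)s^k+O(|s|^{d+1}),\qquad c_k(\tau)=\frac1{k!}\prod_{j=1}^{k-1}(1-j\tau).$$
Since $c_k$ has degree $k-1$, we can write $q=\sum_{k=1}^dq_kc_k$.

\smallskip
\emph{Step 1: a function of $x$ with the right signs.} Let $t>0$ be small and put $b=b_0-t$. Consider the equation
\begin{equation}\label{xi}
\int x\,g_\tau(\xi x)\,d\nu_b=0
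\end{equation}
for $\xi\in\mathbb R$. Up to a positive factor, its left side is $\int x\,g_\tau(\xi x)e^{-tx}d\nu_{b_0}$. At $\xi=t=0$ this integral vanishes, and its derivatives in $\xi$ and $t$ are $\int x^2d\nu_{b_0}$ and $-\int x^2d\nu_{b_0}$. So \eqref{xi} has a solution $\xi_\tau=t+O(t^2)$.

By Lemma \ref{moments}, there is a combination $R=\sum_jR_j\sigma_j$ with
$$\int R\,d\nu_b=0,\qquad\int x^kR\,d\nu_b=q_kt^{d-k}\quad(1\leq k\leq d).$$
Its coefficients remain bounded as $t\to0$. Therefore
\begin{equation}\label{sign}
\int g_\tau(\xi_\tau x)R\,d\nu_b=\sum_{k=1}^dc_k(\tau)\xi_\tau^kq_kt^{d-k}+O(t^{d+1})=t^d\big(q(\tau)+O(t)\big).
\end{equation}
Fix $t\in(0,1)$ so small that $|\tau\xi_\tau|<\frac12$ on $I$, and that \eqref{sign} is positive on $I_+$ and negative on $I_-$. Note that $|b|<B$.

The left side of \eqref{xi} has positive derivative in $\xi$. So if the density of $\nu_b$ is perturbed slightly in the uniform norm, the solution $\xi_\tau$ persists and moves only slightly.

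\smallskip
\emph{Step 2: coupling $Y$ to $F$.} Put $\zeta_j=z$ if $R_j<0$, and $\zeta_j=z'$ otherwise. By Lemma \ref{critical}, there are $\gamma_j\geq0$ with
\begin{equation}\label{gamma}
\frac12\gamma_j^2\,\E_{a,a'}[(w-2)\zeta_j^2]=R_j.
\end{equation}
On the polytope $P_+(F)\times P(Y)$ of $F\times Y$, define
$$W_\epsilon=\exp\Big(bx-\frac B2x^2-az^2-a'z'^2-\sum_j\kappa_j\eta_j^2+\epsilon\sum_j\gamma_j\zeta_j\eta_j\Big).$$
Normalize Lebesgue measure so that $W_0\pi$ has mass one. For this probability measure, the variables of $F$ are independent of those of $Y$.

Expand $W_\epsilon$ in $\epsilon$ and integrate out all variables except $x$. Every term that is odd in some $\eta_j$ disappears. By \eqref{gamma} and $\E_{a,a'}[w]=2$, the push-forwards to the $x$-axis are
\begin{align*}
x_*(W_\epsilon\pi)&=\big(1+O(\epsilon^2)\big)\nu_b,\\
x_*((w-2)W_\epsilon\pi)&=\big(\epsilon^2R(x)+O(\epsilon^4)\big)\nu_b,\\
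x_*((w'-2)W_\epsilon\pi)&=\big(\E_{a,a'}[w']-2+O(\epsilon^2)\big)\nu_b.
\end{align*}
Combining this with Step 1, we can fix a small $\epsilon>0$ such that $W=W_\epsilon$ has the following property.

\begin{itemize}
\item[$(*)$] For each $\tau\in I$ there is a number $\xi$ with $|\tau\xi|<1$ such that, for the measure $g_\tau(\xi x)W\pi$, the mean of $x$ is zero, the mean of $w'-2$ is positive, and the mean of $w-2$ has the same strict sign as $q(\tau)$.
\end{itemize}

\smallskip
\emph{Step 3: passing to a Fano manifold.} Let $\iota$ be the linear involution which fixes $w,w',x$ and changes the signs of $z,z',\eta_0,\dots,\eta_d$. It preserves the polytope and $\pi$. We may assume $\epsilon$ so small that
$$az^2+a'z'^2+\sum_j\kappa_j\eta_j^2-\epsilon\sum_j\gamma_j\zeta_j\eta_j$$
is a non-negative combination of $z^2$, $z'^2$, the $\eta_j^2$ and the $(\zeta_j-\eta_j)^2$. Apply Lemma \ref{gauss} to these integral central forms and to $x$. It shows that $W_\epsilon$ is a uniform limit of $\iota$-invariant admissible functions.

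Since $I$ is compact, the last observation of Step 1 shows that $(*)$ is an open condition on $W$ in the uniform norm. So it holds for some $\iota$-invariant admissible $W$. For this $W$, the means of $z,z'$ and the $\eta_j$ vanish by symmetry. Hence the barycentre in $(*)$ has zero central component. By Proposition \ref{weighted} and \eqref{two}, for $\tau\in I$ the Fano manifold $M=(F\times Y)_W$ admits a $\tau$-soliton exactly when $q(\tau)>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{six}]
Let $M_1$ be given by Theorem \ref{indep} with $I_+=\{1\}$ and $I_-=\{0\}$. Let $M_2$ be given by $I_+=\{0,1\}$ and $I_-=\{2\}$. Both have Mabuchi metrics, and hence extremal metrics \cite{Mab2, ALN}. Only $M_2$ has a K\"ahler-Ricci soliton. This gives two patterns, including the first assertion.

Neither manifold is K\"ahler-Einstein, so $\max\theta_X>0$ on both. The number $\max\theta_X$ is additive under products. Thus for large $k$, the powers $M_1^k$ and $M_2^k$ have extremal metrics but no Mabuchi metrics. The exponential weight factorizes on a product, so Proposition \ref{tau-criterion} shows that only $M_2^k$ has a K\"ahler-Ricci soliton. This gives two more patterns.

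The toric manifolds of \cite{HSY} have a K\"ahler-Ricci soliton \cite{WZ} and neither of the other two metrics. Finally, the wonderful compactifications in Theorem \ref{wonderful} have none of the three.
\end{proof}

\section{Instability of toroidal compactifications}

\subsection{Reduction to an estimate on the polytope}

Let $\Phi$ be a root system of type $A_r$, $B_r$, $C_r$ or $D_r$, in its standard realization in $\mathbb R^N$. Thus $N=r+1$ in type $A$ and $N=r$ otherwise. The simple roots $\alpha_1,\dots,\alpha_r$ satisfy $\alpha_k=e_k-e_{k+1}$ for $k<N$. The coordinates of $\rho$ satisfy $\rho_i-\rho_j=j-i$. In types $B,C,D$ they are $\rho_j=r-j+\frac12$, $r-j+1$ and $r-j$, respectively.

Let $\beta\in\{1,2\}$. On the span of the roots we use the coordinates $s_k$ and $t_k$ defined by
$$y=\beta\rho+\sum_{k=1}^rs_k\alpha_k,\qquad t_k=1-s_k.$$
Let $P_+$ be an $r$-dimensional polytope cut out of $\mathfrak a_+^*$ by finitely many inequalities $\la u,y-\beta\rho\ra\leq1$ with $u$ dominant. In this section, $\E$ is the expectation for the probability measure on $P_+$ with density proportional to $\pi_\beta=\prod_{\alpha\in\Phi_+}\la\alpha,y\ra^\beta$.

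\begin{prop}\label{repulsion}
Suppose that $r\geq10^4$ and that $t_k\geq0$ on $P_+$ for all $k$. Then $\E[t_k]>\sqrt r/100$ for some $k$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{wonderful}]
Since $r>8$, the root system of $G$ is classical. A toroidal compactification corresponds to a fan subdividing the Weyl chamber, and its boundary divisors correspond to the rays \cite[Section 6.2]{BK}. Every edge of the chamber is a ray of this fan. So for each $k$ there is a boundary divisor $D_k$ whose cocharacter is $m_k$ times the $k$-th fundamental coweight, where $m_k\geq1$ is an integer.

Take $\beta=2$. By \eqref{polytope}, $s_k\leq1/m_k\leq1$ on $P_+$. Proposition \ref{repulsion} gives an index $k$ with $\E[t_k]>\sqrt r/100\geq1$. Then $\E[s_k]<0$, and \eqref{S} yields
$$S(D_k)=1-m_k\E[s_k]\geq\E[t_k]>\frac{\sqrt r}{100}.$$
This proves \eqref{delta-bound}, so $M$ is K-unstable. The statement on metrics follows from Remark \ref{semisimple}.

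For the variety of complete quadrics in $\mathbb P^r$, the root system is $A_r$ and we use the results of \cite{DP}. The boundary divisors $D_k$ have weights $2\alpha_k$. The anticanonical bundle has weight $\lambda=2\rho+2\sum_k\alpha_k$ and is ample. The sections of its $p$-th power form the sum of the modules $V_\mu^*$, over the dominant weights $\mu=p\lambda-2\sum_kn_k\alpha_k$ with integers $n_k\geq0$. Here $n_k$ is the order of vanishing along $D_k$. Put $y=\mu/2p$ and $\beta=1$, so that $t_k=n_k/p$. The Weyl dimension formula gives $S(D_k)=\E[t_k]$ for the polytope $P_+=\mathfrak a^*_+\cap\{t_1,\dots,t_r\geq0\}$. So Proposition \ref{repulsion} applies again.
\end{proof}

The rest of this section proves Proposition \ref{repulsion}. We put $h=\sqrt r/100\geq1$ and assume, for a contradiction, that
\begin{equation}\label{assume}
\E[t_k]\leq h\quad\text{for all }k.
\end{equation}
Write $S=y-\beta\rho=\sum_ks_k\alpha_k$. Each coordinate $S_j$ of this vector is a signed sum of at most four terms taken from $1,t_1,\dots,t_r$, with repetitions allowed. Since the $t_k$ are non-negative,
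\begin{equation}\label{first-moment}
\E|s_k|\leq2h,\qquad\E|\la\alpha,S\ra|\leq8h\quad(\alpha\in\Phi).
\end{equation}

\subsection{An energy estimate}

The density $\pi_\beta$ vanishes on the walls of the chamber. So for a Lipschitz vector field $V$ on $P_+$, the divergence theorem shows that
\begin{equation}\label{divergence}
\E\Big[\operatorname{div}V+\beta\sum_{\alpha\in\Phi_+}\frac{\la\alpha,V\ra}{\la\alpha,y\ra}\Big]
\end{equation}
is a positive multiple of the outward flux of $\pi_\beta V$ through the facets $\{\la u,S\ra=1\}$. We expand the denominators around $\beta\rho$. With $\varepsilon_\alpha=\la\alpha,S\ra/\la\alpha,\beta\rho\ra$, we have the identity
\begin{equation}\label{expand}
\frac\beta{\la\alpha,y\ra}=\frac1{\la\alpha,\rho\ra}\Big(1-\varepsilon_\alpha+\frac{\varepsilon_\alpha^2}{1+\varepsilon_\alpha}\Big).
\end{equation}
Define
$$Q=\sum_{\alpha\in\Phi_+}\frac{\varepsilon_\alpha^2}{1+\varepsilon_\alpha},\qquad p_k=\sum_{\alpha\in\Phi_+}\frac{\la\alpha,\alpha_k\ra}{\la\alpha,\rho\ra}.$$
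Each term of $Q$ is non-negative. The number $p_k$ is the derivative of $\log\pi_\beta$ at $\beta\rho$ in the direction $\alpha_k$. The instability comes from the fact that $p_k$ is at most of order $1/r$ in the middle of the Dynkin diagram. The following lemma is proved in the appendix.

\begin{lem}\label{pressure}
We have $p_k\leq\frac1k+\frac1{r-k}$ for $k\leq r-2$, and $\sum_{k=1}^r|p_k|\leq20(1+\log r)$.
\end{lem}

\begin{lem}\label{energy}
Under the assumption \eqref{assume}, $\E[Q]\leq1.1\,r$.
\end{lem}

\begin{proof}
The field $V=S$ has positive outward flux. Hence
$$0\leq r+\beta\sum_{\alpha\in\Phi_+}\E\Big[\frac{\varepsilon_\alpha}{1+\varepsilon_\alpha}\Big]=r+\sum_kp_k\E[s_k]-\beta\,\E[Q].$$
By \eqref{first-moment} and Lemma \ref{pressure}, $\E[Q]\leq r+0.4\sqrt r(1+\log r)$. This is at most $1.1\,r$ for $r\geq10^4$.
\end{proof}

\subsection{An inward vector field}

The normals $u$ are dominant. So any field $-\sum_kf_k\alpha_k$ with $f_k\geq0$ has non-positive outward flux. We take for $f$ a smoothed truncation of the sequence $(t_k)$.

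Put $m=\lfloor r/3\rfloor$ and $l=\lceil\sqrt r\rceil$. Let $\chi$ be the uniform probability on $\{0,\dots,l-1\}\subset\mathbb Z$, and let $\check\chi(j)=\chi(-j)$. The kernel $\kappa=\chi*\chi*\check\chi*\check\chi$ is a probability supported in $|j|\leq2l-2$, and
$$\kappa(0)=\frac1{l^4}\sum_{|j|<l}(l-|j|)^2=\frac{2l^2+1}{3l^3}\geq\frac2{3l}.$$
Define two sequences on $\mathbb Z$, depending on $y$, by
$$\hat t_k=\begin{cases}\min\{t_k,2h\},&m+2l\leq k<2m-2l,\\0,&\text{otherwise},\end{cases}\qquad f=\kappa*\hat t.$$
Then $0\leq f_k\leq2h$, and $f_k=0$ unless $m+2\leq k\leq2m-3$. Write $(\nabla f)_j=f_j-f_{j-1}$. Letting each difference fall on one of the four factors of $\kappa$, we get
\begin{equation}\label{smooth}
|\nabla^if|\leq\Big(\frac2l\Big)^ih,\qquad1\leq i\leq4.
\end{equation}

Let $U=\sum_kf_k\alpha_k$. Its coordinates are $U_j=(\nabla f)_j$, and they vanish unless $m+2\leq j\leq2m-2$. In the coordinates $s_k$ we see that $\operatorname{div}(-U)$ is $\kappa(0)$ times the number of $k\in[m+2l,2m-2l)$ with $t_k<2h$. By \eqref{assume} and Markov's inequality, each of these events has probability at least $\frac12$. Applying \eqref{divergence} to $V=-U$ and using \eqref{expand}, we obtain
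\begin{equation}\label{main}
\frac{m-4l}{3l}\leq\E\Big[\beta\sum_{\alpha\in\Phi_+}\frac{\la\alpha,U\ra}{\la\alpha,y\ra}\Big]=\E\Big[T_1-\frac1\beta T_2+T_3\Big],
\end{equation}
where
$$T_1=\sum_kp_kf_k,\quad T_2=\sum_{\alpha\in\Phi_+}\frac{\la\alpha,U\ra\la\alpha,S\ra}{\la\alpha,\rho\ra^2},\quad T_3=\sum_{\alpha\in\Phi_+}\frac{\la\alpha,U\ra}{\la\alpha,\rho\ra}\cdot\frac{\varepsilon_\alpha^2}{1+\varepsilon_\alpha}.$$

\begin{lem}\label{terms}
Under the assumption \eqref{assume},
$$T_1\leq3h,\qquad\E|T_2|\leq\frac{64rh^2}{l^3}+\frac{32rh^2}{lm},\qquad\E[T_3]\leq\frac{4.4\,rh}{l^2}.$$
\end{lem}

\begin{proof}
By Lemma \ref{pressure} and $r\geq3m$,
$$T_1\leq2h\sum_{m<k<2m}\Big(\frac1k+\frac1{r-k}\Big)\leq4h\log2\leq3h.$$

Call a positive root \emph{near} if it equals $e_i-e_j$ with $0<j-i\leq m$, and \emph{far} otherwise. Suppose that $\alpha$ is far and involves some $e_j$ with $m+2\leq j\leq2m-2$. Then $\la\alpha,\rho\ra>m$. This is clear for the roots $\pm(e_i-e_j)$, and for the others it follows from $\rho_j\geq r-j>m$. All remaining far roots are orthogonal to $U$.

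We next bound $T_3$. For $\alpha=e_i-e_j$, \eqref{smooth} gives $|\la\alpha,U\ra|\leq4h\,l^{-2}\la\alpha,\rho\ra$. The same inequality holds for the other roots, because $|\la\alpha,U\ra|\leq4h/l$ and $m\geq l$. Hence $T_3\leq4h\,l^{-2}Q$, and Lemma \ref{energy} gives the stated bound.

The near roots contribute $\la\Gamma,S\ra$ to $T_2$, where
$$\Gamma=\sum_{\alpha\text{ near}}\frac{\la\alpha,U\ra}{\la\alpha,\rho\ra^2}\,\alpha.$$
Every integer within distance $m$ of the support of $U$ lies in $[2,r-2]$. Therefore $\Gamma_j=0$ outside this range, and for all $j$
$$\Gamma_j=\sum_{i=1}^m\frac{2U_j-U_{j+i}-U_{j-i}}{i^2}.$$
By \eqref{smooth},
$$|\nabla\Gamma|\leq\sum_{i=1}^m\frac1{i^2}\min\Big\{\frac{16h\,i^2}{l^4},\frac{16h}{l^2}\Big\}\leq\frac{32h}{l^3}.$$
So $|\la\Gamma,\alpha_k\ra|\leq32h/l^3$ for every $k$. Since $\la\Gamma,S\ra=\sum_ks_k\la\Gamma,\alpha_k\ra$, \eqref{first-moment} gives $\E|\la\Gamma,S\ra|\leq64rh^2/l^3$.

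For the far roots, we use $|\la\alpha,U\ra|\leq\frac{2h}l\sum_{j=m+2}^{2m-2}|\la\alpha,e_j\ra|$ and $\sum_{\alpha\in\Phi_+}|\la\alpha,e_j\ra|\leq2r$. By \eqref{first-moment}, their contribution to $\E|T_2|$ is at most
$$\frac{2h}l\cdot2rm\cdot\frac{8h}{m^2}=\frac{32rh^2}{lm}.$$
This proves the bound for $T_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{repulsion}]
Insert Lemma \ref{terms} into \eqref{main} and multiply by $l/r$. This gives
$$\frac{m-4l}{3r}\leq\frac{3hl}r+\frac{64h^2}{l^2}+\frac{32h^2}m+\frac{4.4\,h}l.$$
Since $r\geq10^4$, we have $m\geq0.3332\,r$ and $\sqrt r\leq l\leq1.01\sqrt r\leq0.0101\,r$. So the left side is at least $0.0976$. As $h=\sqrt r/100$, the right side is at most
$$0.0303+0.0064+0.0097+0.044=0.0904.$$
Hence \eqref{assume} is impossible.
\end{proof}

\section{Appendix: Proof of Lemma \ref{pressure}}

Put $v=\sum_{\alpha\in\Phi_+}\alpha/\la\alpha,\rho\ra$, so that $p_k=\la v,\alpha_k\ra$. Let $H_j=1+\frac12+\dots+\frac1j$ and $H_0=0$. The roots $e_i-e_j$ contribute $H_{N-j}-H_{j-1}$ to the coordinate $v_j$. So for $k<N$ they contribute
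$$\frac1k+\frac1{N-k}$$
to $p_k$. In type $A$ there are no other roots, and $\sum_k|p_k|=2H_r$. This proves the lemma in that case.

In types $B,C,D$ we have $N=r$. For $k\leq r-2$, the remaining roots contribute
$$-\sum_{i\neq k,k+1}\Big(\frac1{\rho_i+\rho_{k+1}}-\frac1{\rho_i+\rho_{k+1}+1}\Big)-c\Big(\frac1{\rho_{k+1}}-\frac1{\rho_k}\Big)$$
to $p_k$, where $c=1$ in types $B,C$ and $c=0$ in type $D$. By telescoping, this number lies in $[-2/\rho_{k+1},0]$. This proves the upper bound for $p_k$. Since $\rho_{k+1}\geq r-k-1$, it also gives
$$\sum_{k\leq r-2}|p_k|\leq4H_r.$$

It remains to bound $p_{r-1}$ and $p_r$. For fixed $j$, the numbers $\rho_i+\rho_j$ with $i\neq j$ are distinct positive integers. In types $B$ and $C$ we have $\rho_j\geq\frac12$. Hence $|v_j|\leq2H_r+2\leq4H_r$ for all $j$, and so $|p_{r-1}|,|p_r|\leq8H_r$. Altogether $\sum_k|p_k|\leq20H_r\leq20(1+\log r)$. \qed

\end{document}
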